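# A short proof of adiabatic invariance for semilinear wave equations with slowly varying speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauckler, Hairer and Lubich proved that the action of a small solution of $u_{tt}=c(\varepsilon t)^2\Delta u+a(\varepsilon t)u^3$ is nearly conserved for times $\varepsilon^{-N}$ on an interval, and for times of order $\varepsilon^{-3+1/N}$ on a rectangle or box. We give a short elementary proof of both results. The second follows from a Liouville substitution and the energy identity, which in fact reach times of order $\varepsilon^{-3}$ on every bounded domain of dimension at most three. For the first, we also test the equation against a central difference of the solution whose step is the period of the free wave equation.

## 1. The result

Let $Q\subset\mathbb R^d$, $d\le3$, be a bounded open set. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of the real space $L^2=L^2(Q)$. Consider

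$$
u_{tt}=c(\varepsilon t)^2\Delta u+a(\varepsilon t)u^3,\qquad u|_{\partial Q}=0,\qquad \|\nabla u(0)\|+\|u_t(0)\|\le M\varepsilon. \tag{1}
$$

The functions $a$ and $c$ are smooth on $[0,\infty)$ and bounded together with each of their derivatives, and $c\ge c_0>0$. Solutions are understood in $C(H^1_0)\cap C^1(L^2)$, with the equation holding in $H^{-1}$. The *action* is

$$
I(t)=\frac{1}{2c(\varepsilon t)}\Big(\|u_t(t)\|^2+c(\varepsilon t)^2\|\nabla u(t)\|^2\Big).
$$

**Theorem.** *Let $n\ge0$ be an integer. If $n\ge1$, assume that $Q$ is an interval. There are $\varepsilon_0,\kappa,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$, the solution of (1) exists for $0\le t\le\kappa\varepsilon^{-2n-3}$ and satisfies there*

$$
|I(t)-I(0)|\le C\big(\varepsilon^3+t\,\varepsilon^{2n+5}\big).
$$

*The constants depend only on $n,M,a,c$ and $Q$. For $n=0$ they depend on $Q$ only through an upper bound for its diameter.*

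### Previous results

The best results I know for (1) are the two main theorems of Gauckler, Hairer and Lubich [1]. For every $N\ge1$ and small $\varepsilon$, they prove existence and the following bounds.

* **(A)** On an interval, $|I(t)-I(0)|\le C_N\varepsilon^3$ for $t\le\varepsilon^{-N}$.
* **(B)** On a rectangle or box, $|I(t)-I(0)|\le C_N(\varepsilon^3+t\varepsilon^{5-1/N})$ for $t\le\kappa_N\varepsilon^{-3+1/N}$. This is uniform for side lengths in a compact subset of $(0,\infty)$.

The Theorem gives (A) with $n=N$ and (B) with $n=0$. As in [1], we present the proof for the cubic nonlinearity. Section 4 covers more general ones.

The proof in [1] uses modulated Fourier expansions and consists of four auxiliary theorems and fourteen lemmas. It constructs an expansion, bounds its coefficients, defect and remainder, finds an almost-invariant of the modulation system, and patches together time intervals of length $\varepsilon^{-1}$. In higher dimensions it must also handle near-resonances.

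A second route to (A) is suggested in [1], following a referee, but not carried out. It would combine a transformation in the spirit of Neishtadt (cf. [2]) with a normal form theorem of Bambusi and Giorgilli [3]. Other general methods for perturbations of periodic flows include Kruskal's theory [4], stroboscopic averaging [5], and the discrete averaging of Gelfreich and Vieiro [6, 7].

I borrow from [6, 7] the idea of interpolating an orbit of the period map by a polynomial. There the interpolation defines a vector field, whose flow is compared with the map and from which a Hamiltonian is extracted.

### What is new

1. **The proof.** We use a finite difference of the solution as a multiplier in the equation. Apart from local existence and the Sobolev inequality, the argument needs only calculus along the given solution. It involves no asymptotic expansion, normal form, averaged flow or patching.
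2. **A stronger form of (B).** The loss $\varepsilon^{-1/N}$ is removed, and the domain is arbitrary.

## 2. Reduction to one integral

Let $V=H^1_0(Q)$ with norm $\|\nabla v\|$, and let $\mathcal H=V\times L^2$ with the Hilbert product norm. Throughout, $0<\varepsilon\le1$.

### The Liouville substitution

We make the classical change of variables

$$
s=\int_0^t c(\varepsilon t')\,dt',\qquad u(t)=\frac{\varepsilon\,v(s)}{m(\varepsilon s)},
$$

where $m$ is defined by $m(\sigma)=c(\tau)^{1/2}$ for $\sigma=\int_0^\tau c$. With a prime denoting $d/ds$, we have $\partial_t=m^2\partial_s$ and

$$
u_t=\varepsilon(mv'-\varepsilon m_\sigma v),\qquad u_{tt}=\varepsilon m^2(mv''-\varepsilon^2m_{\sigma\sigma}v).
$$

Put $q=m_{\sigma\sigma}/m$ and $b(\sigma)=a(\tau)/c(\tau)^3$. These functions are independent of $\varepsilon$ and bounded together with each of their derivatives. The equation and the action become

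$$
v''=\Delta v+\varepsilon^2f(v,\varepsilon s),\qquad f(v,\sigma)=q(\sigma)v+b(\sigma)v^3, \tag{2}
$$

$$
I=\frac{\varepsilon^2}{2}\Big(\big\|v'-\varepsilon\tfrac{m_\sigma}{m}v\big\|^2+\|\nabla v\|^2\Big). \tag{3}
$$

The function $f$ is the $L^2$-gradient with respect to $v$ of

$$
P(v,\sigma)=\int_Q\Big(\tfrac12q(\sigma)v^2+\tfrac14b(\sigma)v^4\Big)dx .
$$

Since $d\le3$, the space $V$ embeds in $L^2\cap L^6$, with a constant controlled by the diameter of $Q$. By Hölder's inequality, multiplication is therefore a bounded trilinear map $V^3\to L^2$. This gives:

**(∗)** *The maps $f:V\times[0,\infty)\to L^2$ and $P:V\times[0,\infty)\to\mathbb R$ are smooth. They and each of their derivatives are bounded for $v$ in any bounded subset of $V$, uniformly in $\sigma$.*

Along the solution, write

$$
y=(v,v'),\qquad F(s)=f(v(s),\varepsilon s),\qquad \Pi(s)=P(v(s),\varepsilon s),\qquad G(s)=\varepsilon P_\sigma(v(s),\varepsilon s).
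$$

Let $U(s)$ be the free Dirichlet wave group, which acts isometrically on $\mathcal H$. Equation (2) is equivalent to Duhamel's formula

$$
y(s)=U(s)y(0)+\varepsilon^2\int_0^sU(s-r)\,(0,F(r))\,dr. \tag{4}
$$

By (∗) and the contraction principle, there is a unique local solution, and it continues as long as $\|y\|_{\mathcal H}$ stays bounded.

### The energy identity

We have

$$
\tfrac12\big(\|y\|_{\mathcal H}^2\big)'=\varepsilon^2\langle F,v'\rangle,\qquad \Pi'=\langle F,v'\rangle+G. \tag{5}
$$

Neither identity needs extra regularity. For the first, differentiate the squared norm of $U(-s)y(s)$, which is a $C^1$ function by (4). For the second, take difference quotients using

$$
P(w,\sigma)-P(v,\sigma)=\int_0^1\langle f(v+\theta(w-v),\sigma),\,w-v\rangle\,d\theta .
$$

By the assumption on the data, $\|y(0)\|_{\mathcal H}\le R$ for some $R\ge1$ independent of $\varepsilon$. Call $S\ge0$ *admissible* if the solution exists on $[0,S]$ and $\|y\|_{\mathcal H}\le2R$ there. From now on we work on such an interval. **All constants in $O(\cdot)$ are independent of $\varepsilon$, $s$, $S$ and the particular solution.**

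By (∗), we have $\|F\|=O(1)$, $\Pi=O(1)$ and $G=O(\varepsilon)$. Integrating (5) gives

$$
\|y(S)\|_{\mathcal H}^2-\|y(0)\|_{\mathcal H}^2=-2\varepsilon^2\int_0^SG\,ds+O(\varepsilon^2). \tag{6}
$$

It remains to bound the integral.

**Proposition.** *For $n$ and $Q$ as in the Theorem and every admissible $S$,*

$$
\int_0^SG\,ds=O\big(1+\varepsilon^{2n+1}S\big).
$$

For $n=0$ this is immediate from $G=O(\varepsilon)$. The case $n\ge1$ is proved in Section 3.

### Proof of the Theorem

By (6) and the Proposition, every admissible $S$ satisfies

$$
\Big|\,\|y(S)\|_{\mathcal H}^2-\|y(0)\|_{\mathcal H}^2\Big|\le C_1\big(\varepsilon^2+\varepsilon^{2n+3}S\big). \tag{7}
$$

Choose $\varepsilon_0\le1$ and $\kappa_1>0$ with $C_1(\varepsilon_0^2+\kappa_1)\le R^2$, and let $\varepsilon\le\varepsilon_0$. Every admissible $S\le\kappa_1\varepsilon^{-2n-3}$ then has $\|y(S)\|_{\mathcal H}\le\sqrt2R$. So the norm cannot reach $2R$ in this time range. By continuation, every $S\le\kappa_1\varepsilon^{-2n-3}$ is admissible.

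By (3), $I(t)=\frac12\varepsilon^2\|y(s)\|_{\mathcal H}^2+O(\varepsilon^3)$. Since $s\le t\sup c$, estimate (7) proves the Theorem with $\kappa=\kappa_1/\sup c$. ∎

The case $n=0$, and with it (B), is now fully proved.

## 3. Proof of the Proposition on an interval

Let $Q=(0,\ell)$ and $n\ge1$. Replacing $x$ by $x/(2\ell)$ and $c$ by $c/(2\ell)$ in (1) leaves $I$ unchanged, so we may assume from the outset that $\ell=\frac12$. The free frequencies are then $2\pi,4\pi,\dots$, and hence

$$
U(1)=\mathrm{Id}.
$$

By (5), $G=\Pi'-\langle F,v'\rangle$. We show that this identity survives, up to $O(\varepsilon^{2n+1})$, when $d/ds$ is replaced by a central difference of step $1$. After that replacement, the integrals of both terms on the right reduce to boundary terms.

### Step 1. Sampled once per period, the solution varies slowly

Let $\delta w(s)=w(s+1)-w(s)$. Duhamel's formula over one period reads

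$$
\delta y(s)=\varepsilon^2\int_0^1U(1-r)\,(0,F(s+r))\,dr,\qquad 0\le s\le S-1. \tag{8}
$$

In particular, $\delta y=O(\varepsilon^2)$ in $\mathcal H$.

Call a smooth function $h$ on an interval *slow* if $h^{(j)}=O(\varepsilon^j)$ for each $j\ge0$. By (∗) and the chain rule,

$$
p\text{ is slow in }V\quad\Longrightarrow\quad f(p(r),\varepsilon r)\text{ is slow in }L^2\ \text{ and }\ P(p(r),\varepsilon r)\text{ is slow in }\mathbb R. \tag{9}
$$

Indeed, each term of the $j$th derivative is a bounded multilinear map applied to derivatives of $(p(r),\varepsilon r)$ whose orders are positive and add up to $j$.

For $[s,s+k]\subset[0,S]$, consider Newton's polynomial

$$
p_{k,s}(r)=\sum_{i=0}^k\binom{r-s}{i}\,\delta^iv(s).
$$

It takes values in $V$ and agrees with $v$ at $r=s,s+1,\dots,s+k$.

**Lemma.** *For each fixed $k\ge0$, the polynomial $p_{k,s}$ is slow in $V$ on $[s,s+k]$.*

*Proof.* Taking $j$ derivatives removes the terms with $i<j$. So the assertion for $k$ follows from the bounds

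$$
\|\delta^iv\|_V=O(\varepsilon^i)\quad\text{on }[0,S-i],\qquad 0\le i\le k.
$$

We prove these by induction on $k$. For $k=0$ they hold because $S$ is admissible.

Suppose they hold for $k$. By (9), $h(r)=f(p_{k,s}(r),\varepsilon r)$ is slow. It agrees with $F$ at $s,\dots,s+k$. Hence, in $L^2$ and for all $s\in[0,S-k]$,

$$
\delta^kF(s)=\delta^kh(s)=\int_{[0,1]^k}h^{(k)}(s+r_1+\dots+r_k)\,dr_1\cdots dr_k=O(\varepsilon^k).
$$

Applying $\delta^k$ to (8) now gives $\delta^{k+1}y=O(\varepsilon^{k+2})$ in $\mathcal H$ on $[0,S-k-1]$. This completes the induction. ∎

### Step 2. A discrete chain rule

Let $L_{-n},\dots,L_n$ be the Lagrange basis polynomials for the nodes $-n,\dots,n$, and put $\gamma_j=L_j'(0)$. Since $L_{-j}(r)=L_j(-r)$, we have $\gamma_{-j}=-\gamma_j$. Thus the central difference

$$
Dw(s)=\sum_{j=1}^n\gamma_j\big(w(s+j)-w(s-j)\big)
$$

equals $w'(s)$ whenever $w$ is a polynomial of degree at most $2n$. By Taylor's formula, $Dh(s)=h'(s)+O(\varepsilon^{2n+1})$ whenever $h$ is slow on $[s-n,s+n]$.

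Fix $s\in[n,S-n]$. Put $p=p_{2n,\,s-n}$ and $h(r)=P(p(r),\varepsilon r)$. By the Lemma and (9), $h$ is slow. At the points $s-n,\dots,s+n$ we have $p=v$ and $h=\Pi$. Therefore $p'(s)=Dp(s)=Dv(s)$, and

$$
D\Pi(s)=Dh(s)=h'(s)+O(\varepsilon^{2n+1})=\langle F(s),p'(s)\rangle+G(s)+O(\varepsilon^{2n+1}).
$$

We have shown that

$$
G=D\Pi-\langle F,Dv\rangle+O(\varepsilon^{2n+1})\qquad\text{on }[n,S-n]. \tag{10}
$$

### Step 3. Both terms telescope

Since $G=O(\varepsilon)$, we may assume $S\ge2n$ and integrate only over $[n,S-n]$. For a fixed shift $j$ and any continuous $w=O(1)$,

$$
\int_\alpha^\beta\big(w(s+j)-w(s)\big)\,ds=\int_\beta^{\beta+j}w-\int_\alpha^{\alpha+j}w=O(1). \tag{11}
$$

As $\Pi=O(1)$, this gives $\int_n^{S-n}D\Pi\,ds=O(1)$.

For the other term, fix $1\le j\le n$ and form the Wronskian of the solution and its translate:

$$
W(s)=\langle v'(s),v(s+j)\rangle-\langle v'(s+j),v(s)\rangle .
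$$

This expression vanishes if $y(s+j)$ is replaced by $y(s)$. Since $y(s+j)-y(s)=O(\varepsilon^2)$ by (8), we get

$$
W=O(\varepsilon^2).
$$

We may differentiate $W$ using the pairing of $H^{-1}$ with $V$, because $v\in C(V)\cap C^1(L^2)\cap C^2(H^{-1})$. The products of first derivatives cancel. After inserting (2), the two Laplacian terms cancel by symmetry, leaving

$$
W'(s)=\varepsilon^2\Big(\langle F(s),v(s+j)\rangle-\langle F(s+j),v(s)\rangle\Big).
$$

With $B(s)=\langle F(s),v(s-j)\rangle=O(1)$, this reads

$$
\langle F(s),\,v(s+j)-v(s-j)\rangle=\varepsilon^{-2}W'(s)+B(s+j)-B(s).
$$

The integral of the right side over $[n,S-n]$ is $O(1)$, by $W=O(\varepsilon^2)$ and (11). Multiplying by $\gamma_j$ and summing over $j$ gives $\int_n^{S-n}\langle F,Dv\rangle\,ds=O(1)$.

Integrating (10) now yields $\int_0^SG\,ds=O(1+\varepsilon^{2n+1}S)$. This proves the Proposition and completes the proof of the Theorem. ∎

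## 4. More general nonlinearities

The Theorem also holds with $a(\varepsilon t)u^3$ replaced by $a(u,\varepsilon t)u^3$. Here $a$ is smooth on $\mathbb R\times[0,\infty)$, and $a$, each of its derivatives, and $u\,\partial_ua$ are bounded.

The same substitution gives (2) with

$$
f(v,\sigma)(x)=\varphi(v(x),\sigma),\qquad P(v,\sigma)=\int_Q\int_0^{v(x)}\varphi(z,\sigma)\,dz\,dx,
$$

where

$$
\varphi(z,\sigma)=q(\sigma)z+m(\sigma)^{-6}\,a\big(\varepsilon z/m(\sigma),\tau(\sigma)\big)\,z^3 .
$$

**Dimension one.** Each derivative of $\varphi$ is bounded for bounded $z$, uniformly in $\sigma$ and $\varepsilon$. Since $V$ embeds in $C(\overline Q)$, property (∗) holds uniformly in $\varepsilon$, and the proof is unchanged.

Moreover, the solution satisfies $\|u\|_{L^\infty}=O(\varepsilon)$. After a cutoff, $a$ therefore need only be defined for $u$ near $0$. This includes the odd power series mentioned in [1], and oddness is not needed.

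**Dimensions two and three.** Only Section 2 is used. It requires that $f$ and $P_\sigma$ be continuous and that, on bounded subsets of $V$, the maps $f,P,P_\sigma$ be uniformly bounded and $f$ be uniformly Lipschitz in $v$. These properties follow from $V\subset L^2\cap L^6$ and the bounds

$$
|\varphi|+|\varphi_\sigma|\le C(|z|+|z|^3),\qquad |\varphi_z|\le C(1+z^2).
$$

In these dimensions the nonlinearity must be specified for all $u$, since functions in $H^1_0$ can be unbounded.
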